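# Nonlinear resonant tunnelling for all times: the one-mode approximation and hysteresis for the Schrödinger–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time-dependent Schrödinger–Poisson system for a biased double barrier fed by a reservoir, in the regime of a quantum well in a semiclassical island. In 1996 Presilla and Sjöstrand predicted that the charge in the well obeys a scalar nonlinear rate equation. We prove this for a well with one level. The result holds for every value of the Coulomb coupling, uniformly for all times, and through crossings of the emitter band edge. For sufficiently slow driving the error is exponentially small. As a consequence, solutions of the full system exhibit bistability and hysteresis.

## 1. Introduction

### 1.1 The model

Fix $\ell_e,\ell_c,q,V_0>0$ and $0<B_-<B_+$. For small $h>0$ put
$$a=-\ell_e/h,\quad b=\ell_c/h,\quad \Omega=(a,b),\quad \ell=\ell_e+\ell_c,\quad \theta=\ell_e/\ell,\quad Q=q\ell_e\ell_c/\ell .$$
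A bias $B\in[B_-,B_+]$ and a function $U$ on $\Omega$ define $H=-\partial_x^2+V$, where
$$W=V_0-B\frac{x-a}{b-a}+U,\qquad V=\begin{cases}0,&x<a\quad\text{(emitter)},\\ W-w,&x\in\Omega,\\ -B,&x>b\quad\text{(collector)}.\end{cases}$$
The function $w$ describes the well. In the variable $hx$ this is a semiclassical operator with a well of width $O(h)$, as in [BNP, HMS]. Electrons arrive from the emitter with energy distribution $g$. We make three assumptions.

* **(H1)** $w$ is real, bounded and supported in $[-R,R]$. The operator $-\partial_x^2-w$ on $\mathbb R$ has exactly one negative eigenvalue $-\kappa_0^2$, and $e_0:=V_0-\kappa_0^2>0$.
* **(H2)** $g\ge0$ is Lipschitz on $[0,\infty)$, $g'$ has bounded variation, and $g=0$ on $[E_F,\infty)$. We set $g(E)=g(0)$ for $E<0$.
* **(H3)** $4\delta:=V_0-B_+-\max(E_F,\,e_0-\theta B_+)>0$.

(H2) covers the zero-temperature supply function $c(E_F-E)_+$ of [PS1]. (H3) says that the relevant energies lie below the barriers. There is no restriction on $q$.

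Let $k_F=\sqrt{E_F}$ and $\mathfrak h=L^2((0,k_F),g(k^2)\,dk/2\pi)$. Its norm is written $|\cdot|$, and its inner product $\langle\cdot,\cdot\rangle$ is antilinear in the first entry. The unknown $\Psi(t,x)=(\psi_k(t,x))_k$ takes values in $\mathfrak h$ and solves
$$i\partial_t\Psi=H(t)\Psi,\qquad -U''=qh\rho\ \text{ on }\Omega,\qquad U(a)=U(b)=0,\qquad \rho=|\Psi|^2. \tag{1}$$
The bias $B(t)$ is prescribed. The charge in the well is $n(t)=\int_{a/2}^{b/2}\rho\,dx$.

The *scattering states* of $V$ are the solutions of $H\psi_k=k^2\psi_k$ that have the form $e^{ik(x-a)}+r_ke^{-ik(x-a)}$ for $x<a$ and are multiples of $e^{i\sqrt{k^2+B}\,x}$ for $x>b$. A *steady state* is a solution of (1) of the form $(e^{-ik^2t}\psi_k)_k$ with such $\psi_k$. As in the problem posed in [HMS, §1.1], the system starts from a steady state.

### 1.2 The reduced equation

Square roots of negative numbers lie in $i\mathbb R_+$. Given $V$, let $E$ and $\phi>0$ be the lowest eigenvalue and normalized eigenfunction of the Neumann realization $H_N$ of $H$ on $\Omega$. Let $f_e,f_c$ solve $Hf=Ef$, with $f_e=e^{-i\sqrt E(x-a)}$ for $x\le a$ and $f_c=e^{i\sqrt{E+B}(x-b)}$ for $x\ge b$. Put
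$$\gamma_{e}=\Big|\frac{\phi(0)}{f_{e}(0)}\Big|^2,\quad \gamma_{c}=\Big|\frac{\phi(0)}{f_{c}(0)}\Big|^2,\quad \Gamma_e=2\sqrt{E_+}\,\gamma_e,\quad \Gamma_c=2\sqrt{E+B}\,\gamma_c,\quad \Gamma=\Gamma_e+\Gamma_c .$$
Thus $\Gamma_e$ and $\Gamma_c$ are the tunnelling rates to the emitter and the collector.

Let $m^0=(m_k^0)$ be the scattering states of the filled potential $V+w$, and let $\rho^0=|m^0|^2$. Put $U_*=(E_F-e_0+\theta B_+)_+$ and $n_*=(U_*+2\delta)/Q$. For $\nu\in[0,n_*]$, Lemma 2 below gives a potential $V=\mathcal V(\nu,B)$ solving
$$-U''=qh(\nu\phi^2+\rho^0),\qquad U(a)=U(b)=0. \tag{2}$$
All the quantities above then become functions of $(\nu,B)$. They satisfy $E=e_0-\theta B+Q\nu+O(h)$ and $\gamma_{e,c}\asymp e^{-2S_{e,c}/h}$, where
$$S_e(E)=\ell_e\int_0^1\!\sqrt{s\kappa_0^2+(1-s)(V_0-E)}\,ds,\qquad S_c(E,B)=\ell_c\int_0^1\!\sqrt{s\kappa_0^2+(1-s)(V_0-B-E)}\,ds .$$
The Presilla–Sjöstrand equation is
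$$\dot\nu=\Gamma_e\,g(E)-\Gamma\nu . \tag{3}$$

### 1.3 Previous results

Equation (3) was derived formally in [PS1, PS2], following [JPS], to describe the bistability observed in [GTC]. The derivation assumes that the charge varies slowly and that a single resonant state matters. That the nonlinear dynamics follows the resonant states is stated as a conjecture in [FMN2]. The rigorous results known to me are the following.

* Nier [N] proved global existence, and existence of steady states, for such open systems. Bonnaillie-Noël, Nier and Patel [BNP] analysed the *stationary* problem as $h\to0$.
* Faraj, Mantile and Nier proved a *linear* adiabatic theorem after adding artificial interface conditions [FMN1]. In that setting they derived a linear rate equation for a delta well whose prescribed strength varies by $O(h)$, over a bounded number of lifetimes [FMN2].
* Hitrik, Mantile and Sjöstrand [HMS], motivated by (3), proved a *linear* adiabatic theorem for the unmodified operator. Their potential is prescribed and smooth in time, the resonance stays away from the threshold, and the time interval has length bounded by an inverse power of the adiabatic parameter.
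* Cornean and Marcelli [CM] proved convergence to a steady state for an open tight-binding Hartree model at small coupling. For a narrow resonance, their condition requires a coupling at most of the order of the resonance width. They list strong interaction as an open problem.
* The nonlinear adiabatic theorems of [GG, FJ, BS] concern bound states of closed systems.

In (1) the nonlinear level shift $Qn$ is of order one, so it is exponentially larger than the resonance width. To my knowledge, neither (3) nor dynamical hysteresis has previously been derived from a nonlinear Schrödinger evolution of this type.

### 1.4 New results

Put $T_h=\exp(2\ell_c\sqrt{V_0}/h)$. This exceeds every lifetime $1/\Gamma$ that occurs.

**Theorem A.** *Assume (H1)–(H3). There are $K,c,h_0>0$ with the following property. Let $0<h<h_0$ and $e^{-c/h}\le\varepsilon\le h$. Let $B\in C^1(\mathbb R;[B_-,B_+])$ be constant for $t\le0$ and satisfy*
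$$\sup_t\|\dot B\|_{L^2(t,t+T_h)}\le\varepsilon^K. \tag{4}$$
*Steady states with bias $B(0)$ exist. The solution of (1) that equals any one of them for $t\le0$ is global. There are $\nu\in C^1(\mathbb R;[0,n_*])$ and $z:\mathbb R\to\mathfrak h$ such that, for all $t\in\mathbb R$,*
$$|n-\nu|+\big||z|^2-\nu\big|+\|V(t)-\mathcal V(\nu,B)\|_\infty\le\varepsilon, \tag{5}$$
$$\|\Psi-e^{-ik^2t}m^0-z\phi\|_{L^2(\Omega;\mathfrak h)}\le\varepsilon, \tag{6}$$
$$|\dot\nu-\Gamma_e g(E)+\Gamma\nu|\le\varepsilon\big(\Gamma+\gamma_e\mathbf 1_{|E|\le\varepsilon}\big). \tag{7}$$
*Here $m^0,\phi,E,\gamma_e,\Gamma_e,\Gamma$ are evaluated at $\mathcal V(\nu(t),B(t))$.*

Outside the window $|E|\le\varepsilon$, the error in (7) is small relative to the *instantaneous* rate. This matters because the rate can change by exponentially large factors along one solution.

With $\varepsilon=h$, condition (4) allows the bias to change by $O(1)$ in a time polynomial in $1/h$. Such a change is instantaneous on the tunnelling scale, so the theorem covers dynamics far from any steady state. Condition (4) also allows slow periodic driving that never stops.

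**Theorem B (hysteresis).** *Assume also that $g$ is nonincreasing, that $S_e(E)<S_c(E,B_+)$ for $0\le E\le E_F$, and that*
$$B_-<B_1:=e_0/\theta<B_2:=(e_0+Qg(0))/\theta<B_+ .$$
*Let $n^+(B)$ be the unique solution of $n=g(e_0-\theta B+Qn)$. It is positive on $[B_1,B_2]$.*

*Fix $\mathsf B\in C^1(\mathbb R;[B_-,B_+])$, constant on $(-\infty,0]$ and with bounded derivative. Let $B(t)=\mathsf B(t/\Theta)$ with $\Theta\ge T_h$, and start from any steady state. Let $\mathsf J$ be a possibly unbounded interval with left endpoint $s_0\in\mathbb R$. As $h\to0$, uniformly for $s\in\mathsf J$:*

*(a) if $\mathsf B(s_0)<B_1$ and $\sup_{\mathsf J}\mathsf B<B_2$, then $n(\Theta s)\to n^+(\mathsf B(s))$;*

*(b) if $\mathsf B(s_0)>B_2$ and $\inf_{\mathsf J}\mathsf B>B_1$, then $n(\Theta s)\to0$.*

Thus at a bias in $(B_1,B_2)$ the well is charged or empty according to its history, and it stays so forever if the bias is held there. The hypotheses hold, for example, if $w$ and $\ell_e<\ell_c$ are fixed and $e_0,E_F,Qg(0),B_\pm$ are suitable small constants independent of $h$.

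We do not treat several levels or a populated collector. We also do not prove convergence as $t\to\infty$ at fixed $h$.

### 1.5 Method

The main difficulty is to prove that the self-consistent potential varies slowly. The splitting into a reservoir wave and a resonant mode comes from [JPS, PS1], and we use a Grushin problem as in [HS, HMS]. Three further ingredients close the argument.

1. We measure $\dot V$ in $L^2$ over one lifetime, uniformly in time. The $t^{-3/2}$ memory of the leads is critical for this norm and costs only a logarithm.
2. The continuity equation expresses $\dot U$ through the current. This gains a factor $h$ and loses no time derivative.
3. Transversally to the resonant mode, the weighted resolvent is $O(h^{-2/3})$ at all real energies, including the top of the barrier.

The feedback loop therefore has gain $O(h^{1/3})$.

Throughout, $h$ is small, and $C,c$ are positive constants independent of $h$, $\varepsilon$ and time. The pairing $(u,v)=\int uv\,dx$ is bilinear, and $\phi$ is extended by zero outside $\Omega$.

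## 2. Admissible potentials

Call $V$ *admissible* if $U$ is concave, vanishes at $a$ and $b$, and satisfies
$$|U'|\le C_1h,\qquad W'\le-\frac{B_-h}{2\ell}\ \text{ on }[h^{-1/3},b],\qquad U(0)\le U_*+3\delta. \tag{8}$$
For fixed $B$ these potentials form a closed convex subset of $L^\infty$.

The solution of the Poisson problem is $\mathcal P\rho=qh\int G(\cdot,y)\rho(y)\,dy$. The Green function $G$ is 1-Lipschitz in $y$ and satisfies $0\le G\le y-a$ and $qhG(0,0)=Q$. For $\rho\ge0$ we have
$$|(\mathcal P\rho)'|\le qh\|\rho\|_1,\qquad (\mathcal P\rho)'(x)\le qh\int_x^b\rho .$$
Hence:

**(P)** *If $\rho\ge0$, $q\|\rho\|_1<C_1$ and $\int_{h^{-1/3}}^b\rho=o(1)$, then $U=\mathcal P\rho$ satisfies the first two inequalities of (8) strictly.*

We use (P) three times, each time with a bound on $\|\rho\|_1$ that is independent of $C_1$. We fix $C_1$ accordingly.

For admissible $V$, concavity and (H3) give $W\ge V_0-B\ge E_F+4\delta$ and $W(0)-\kappa_0^2\le V_0-B-\delta$. IMS localization at $|x|\sim h^{-1/2}$, with the bound state of (H1) as a quasimode, gives
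$$E=e_0-\theta B+U(0)+O(h),\quad W-E\ge\delta/2,\quad H_N\ge E+\delta/2\ \text{ on }\phi^\perp,\quad \phi(0)\ge c. \tag{9}$$
In particular $E+B\ge c$.

A dot denotes differentiation along a $C^1$ path of admissible potentials, and $\|\dot V\|$ is the sup norm. For a function $s=(s_k)$ put
$$[s]=\|k\mapsto s_k/k\|_{C^2[0,k_F]} .$$

The forms of $-\partial^2+W-E$ and $-\partial^2+W-k^2$ are uniformly coercive on $H^1(\Omega)$, and the outgoing boundary terms for $m_k^0$ are purely imaginary. Coercivity survives conjugation by $e^{\alpha|x|}$ or $e^{\alpha(x-a)}$ for a small fixed $\alpha>0$; this is Agmon's estimate. Apply it to the equations for $\phi$, for $m^0_k/k$, and for their derivatives. Here $w\phi$ and $w\dot\phi$ are treated as sources, and $\|\dot\phi\|_2\le C\|\dot V\|$ by the spectral gap. On $\Omega$ we obtain
$$\begin{gathered}|\phi|+|\phi'|\le Ce^{-\alpha|x|},\qquad |\dot\phi|\le Ce^{-\alpha|x|}\|\dot V\|,\qquad|\dot E|\le\|\dot V\|,\\ [m^0]+[\partial_xm^0]\le Ce^{-\alpha(x-a)},\qquad[\dot m^0]\le Ce^{-\alpha(x-a)}\|\dot V\|.\end{gathered} \tag{10}$$

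**Lemma 1.** *Let $p=\sqrt{W-E}$. For admissible $V$,*
$$\gamma_e\asymp e^{-2\int_a^0p},\qquad\gamma_c\asymp e^{-2\int_0^bp},\qquad \gamma_cT_h\to\infty .$$
*If the potential, the (complex) energy and the initial slope defining $f_e$ or $f_c$ are changed by at most $\epsilon\le h$, the value at $0$ changes by a factor $1+O(\epsilon/h)$.*

*Proof.* We treat $f_e$; the argument for $f_c$ is the same. For a solution $f$ on $(a,-R)$, the functions $A_\pm=pf\pm f'$ satisfy
$$A_\pm'=\pm pA_\pm+\frac{p'}{2p}(A_++A_-),\qquad p'=O(h).$$
So the transfer matrix from $y$ to $x$ is $O(e^{\int_y^xp})$ for $a\le y\le x\le0$.

Let $f_1=\phi/\phi(a)$ and $f_2=f_1\int_a^xf_1^{-2}\ge0$. Then $f_e=f_1-i\sqrt Ef_2$, so $|f_e(0)|\ge f_1(0)$. On $(a,-R)$ we have $f_1'\ge0$, so the corresponding $A_+$ satisfies $A_+'\ge(p-Ch)A_+$. Also $A_+(-R)\le C/\phi(a)\le Cf_1(0)$. Hence $|f_e(0)|\asymp e^{\int_a^0p}$.

The perturbation statement follows from the transfer matrix bound and Gronwall's inequality. Finally, (8) gives $p^2\le\kappa_0^2+o(1)$ on $(0,b)$, and $\kappa_0^2<V_0$. ∎

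**Lemma 2.** *For $\nu\in[0,n_*]$, the map $U\mapsto\mathcal P(\nu\phi^2+\rho^0)$ preserves admissibility and has Lipschitz constant $O(h)$ in $L^\infty$. Its fixed point defines $\mathcal V(\nu,B)$, and the asymptotics stated in §1.2 hold.*

*Proof.* By (10), the image of $U$ is $qh\nu G(\cdot,0)+O(h)$. Together with (P), this gives admissibility. Together with (9) and Lemma 1, it gives the asymptotics.

Since $\int\phi\dot\phi=0$, the derivative of the map along a segment is bounded by
$$Ch\int\big(|y||\phi\dot\phi|+(y-a)|\dot\rho^0|\big)\,dy\le Ch\|\dot V\|.\qquad∎$$

We recall the standard description of the wave operator for step-like potentials [DS]. Let $\Psi=(e^{-ik^2t}\psi_k)$ be built from scattering states, and let $\zeta\in\mathfrak h$. Then $u_\zeta=\langle\zeta,\Psi\rangle$ is an $L^2$ solution, asymptotic in norm as $t\to-\infty$ to the free wave $\langle\zeta,e^{ik(x-a)-ik^2t}\rangle$. By Plancherel and duality,
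$$\|u_\zeta(t)\|_2^2\le\|g\|_\infty|\zeta|^2,\qquad |(\Psi(t),f)|^2\le\|g\|_\infty\|f\|_2^2 . \tag{11}$$
By unitarity, (11) persists if the potential later becomes time dependent.

**Lemma 3.** *Steady states exist for each $B$. Every steady state is admissible and satisfies $U(0)\le U_*+\delta/2$.*

*Proof.* Let $U\ge0$ be continuous. Since $k^2+B>0$, flux conservation excludes nonzero purely outgoing solutions. So the scattering states exist and depend continuously on $U$ and on $k\in[0,k_F]$.

The function $u_\zeta$ has energy at most $E_F$, and $V\ge-C$. Hence $\|u_\zeta\|_{H^1}\le C|\zeta|$, and $\rho\le C$ uniformly in $U$. On $\Omega\setminus[-R,R]$ we have $\rho''\ge8\delta\rho$, and $\rho'(b)=0$. The maximum principle gives
$$\rho\le C(e^{-c|x|}+e^{-c(x-a)}).$$
Schauder's theorem now gives a fixed point of $U\mapsto\mathcal P\rho$, and (P) applies to every fixed point.

Suppose that $U(0)>U_*+\delta/2$. IMS localization then gives $H_N\ge E_F+\delta/4$. Agmon's estimate yields $\rho\le Ce^{-c(x-a)}$, so $U=O(h)$. This is a contradiction. ∎

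## 3. A resolvent estimate at all real energies

Let $d(x)=1+\operatorname{dist}(x,\{a,0,b\})$. On an interval $I'=(a_1,b)$ with $a_1\le a$, define $\mathcal A_\xi u=(f,f_-,f_+)$ by
$$f=(H-\xi)u,\qquad f_-=-(u'+i\sqrt\xi\,u)(a_1),\qquad f_+=(u'-i\sqrt{\xi+B}\,u)(b).$$

**Proposition 4.** *For admissible $V$, all $\xi\in\mathbb R$, all $a_1\le a$ and all $u\in H^2(I')$,*
$$N:=\sup_{I'}\big(|u'|+|u|/d\big)\le Ch^{-2/3}F,\qquad F:=\int_{I'} d\,|f|+|f_-|+|f_+|+|(u,\phi)| .$$

*Proof.* On $(a_1,a)$ the functions $y_\pm=u'\pm i\sqrt\xi u$ satisfy $y_\pm'=\pm i\sqrt\xi\,y_\pm-f$. Integrate $y_+$ to the right and $y_-$ to the left. This gives $|y_+|\le F$ and $|u'|\le C(F+|u'(a)|)$ there. So we may assume $I'=\Omega$.

Integration by parts gives
$$\Big|\int\big(|u'|^2+(V-\xi)|u|^2\big)-i\sqrt\xi\,|u(a)|^2-i\sqrt{\xi+B}\,|u(b)|^2\Big|\le F\sup\frac{|u|}d. \tag{12}$$
The function $\mathcal E=|u'|^2+(\xi-W)|u|^2$ satisfies
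$$\mathcal E'=-W'|u|^2-2\operatorname{Re}\big(\bar u'(f+wu)\big). \tag{13}$$

**Low energies: $\xi\le E+\delta/4$.** Put $s=1+|\xi|$. The real part of (12) and the gap in (9) give
$$s^{1/2}\|u\|_\infty^2\le C(\|u'\|_2^2+s\|u\|_2^2)\le CF\|u\|_\infty+C|(u,\phi)|^2 .$$
The last term is absent when $\xi$ is large and negative. Thus $s^{1/2}\|u\|_\infty\le CF$. The equation, used on intervals of length $s^{-1/2}$, gives $\|u'\|_\infty\le CF$.

**High energies: $\xi\ge2+2\sup W$.** Since $\int(|W'|+|w|)\le C$, (13) gives $\sup\mathcal E\le C(\mathcal E(b)+F^2)$. The imaginary part of (12) gives $\mathcal E(b)\le CF^2+CF\sup\sqrt{\mathcal E}$. Hence $N\le CF$.

**The remaining energies.** Put
$$Y=F+\sqrt{FN}+hN,\qquad m=\sup_{[-R,R]}(|u|+|u'|).$$

*Step 1: $|u|+|u'|\le CY$ at $a$ and at $b$.* At $b$, and at $a$ when $\xi\ge V_0/2$, this follows from the imaginary part of (12). If $\xi<V_0/2$, test the equation against $e^{-p_0(x-a)}$ with $p_0=\sqrt{V_0-\xi}$. This gives $(p_0-i\sqrt\xi)u(a)=O(F+hN)$, and $|p_0-i\sqrt\xi|\ge p_0$.

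*Step 2: $N\le C(Y+m)$.* By concavity, $\{W\ge\xi\}$ is an interval $[x_-,x_+]$. If it is empty, let $x_-=x_+$ be a maximum point of $W$. On $(a,x_-)$ we have $W'\ge0$, and on $(x_+,b)$ we have $W'\le0$. On both intervals $\mathcal E\ge|u'|^2$. Integrating (13) inwards gives
$$|u'|\le CY+\int_{\Omega\setminus[x_-,x_+]}|wu|\qquad\text{on }[a,x_-]\cup[x_+,b]. \tag{14}$$
On $[x_-,x_+]$, Kato's inequality gives
$$\int(W-\xi)|u|\le\int|f+wu|+|u'(x_-)|+|u'(x_+)| .$$
This bounds $\int|u''|$ there. So $|u'|\le C(Y+m)$ on $\Omega$, which proves Step 2.

*Step 3: $m\le Ch^{-1/3}Y$.* Let $A$ be a large constant.

Suppose first that $W(0)-\xi=\kappa^2$ with $\kappa\ge Ah^{1/3}$. Then $\kappa\le\kappa_0-c$ and $[-R,R]\subset(x_-,x_+)$. So (14) gives $|u'(x_\pm)|\le CY$.

Let $y''=(W-\xi)y$ on $[x_-,-R]$, with $y'(x_-)=0$ and $y(-R)=1$. Then $0<y\le1$. Green's formula gives $|u'(-R)-\kappa_-u(-R)|\le CY$, where
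$$\kappa_-=y'(-R)=\min_{v(-R)=1}\int_{x_-}^{-R}\big(v'^2+(W-\xi)v^2\big).$$
On $[-R-A/\kappa,-R]$ we have $W-\xi=\kappa^2(1+O(A^{-2}))$. Dirichlet–Neumann bracketing on this interval gives $\kappa_-=\kappa(1+O(1/A))$. The same argument applies on the right. Therefore, on $[-R,R]$,
$$-u''-wu+\kappa^2u=f+O(hm),\qquad \pm u'(\pm R)+\kappa u(\pm R)=O(Y+\kappa m/A).$$

The determinant of this $h$-independent boundary problem is the entire function $D(\kappa)=u_1'(R)+\kappa u_1(R)$. Here $u_1$ is the homogeneous solution with Cauchy data $(1,\kappa)$ at $-R$. By (H1), the only positive zero of $D$ is $\kappa_0$. For real $k$, conservation of $\operatorname{Im}\bar u_1u_1'$ gives $|D(-ik)|^2\ge2k^2$, so $D$ has at most a simple zero at $0$. Thus $|D(\kappa)|\ge c\kappa$ in our range, and
$$m\le C\kappa^{-1}(Y+hm+\kappa m/A),$$
with $C$ independent of $A$. Fixing $A$ large proves Step 3 in this case.

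Suppose next that $\xi\ge W(0)-A^2h^{2/3}$. By (8) there is $x_1=C_Ah^{-1/3}$ with $p_1^2:=\xi-W(x_1)\ge h^{2/3}$. Integrating (13) from $b$ gives $\mathcal E(x_1)\le CY^2$. On $[R,x_1]$ we have $|W-W(x_1)|\le Ch^{2/3}$. So $Z=(|u'|^2+p_1^2|u|^2)^{1/2}$ satisfies $|Z'|\le Ch^{1/3}Z+|f|$ there. Hence $Z(R)\le CY$, and $m\le Ch^{-1/3}Y$.

Steps 2 and 3 give $N\le Ch^{-1/3}(F+\sqrt{FN}+hN)$, which implies the proposition. ∎

We shall use the Hilbert norms
$$\|u\|_{\mathcal D(I')}^2=\int_{I'}\frac{|u|^2+|u'|^2}{d^4}+\sum_{\partial I'}\frac{|u|^2+|u'|^2}{d^2},\qquad\|(f,f_\pm)\|_{\mathcal F(I')}^2=\int_{I'}d^4|f|^2+|f_-|^2+|f_+|^2 .$$
Since $\int d^{-2}\le C$, Proposition 4 gives
$$\|u\|_{\mathcal D}\le Ch^{-2/3}\big(\|\mathcal A_\xi u\|_{\mathcal F}+|(u,\phi)|\big). \tag{15}$$
This estimate extends to functions with values in a Hilbert space.

## 4. The resonant mode and the reservoir wave

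Set
$$M=\varepsilon^{-2},\quad a'=a-M,\quad I=(a',b),\quad T=M^{K_1},\quad\sigma=e^{-\alpha\min(\ell_e,\ell_c)/(10h)}.$$
We write $A\preceq A'$, or $A=\tilde O(A')$, if $|A|\le M^{C}A'$ with an absolute exponent $C$. Finitely many such exponents occur, and none depends on $K_1$. We fix $K_1$ much larger than all of them and put $K=6K_1$. We then choose the constant $c$ in Theorem A so small that $\sigma\le T^{-6}$.

The interval is enlarged for the following reason. When the level lies below the emitter band, it decays only into the collector, and errors must be compared with $\gamma_c$ even if $\gamma_e\gg\gamma_c$.

Fix $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Put $\tilde k(\omega)=(1-\chi(\omega/\sigma))\sqrt\omega$.

**Lemma 5.** *For admissible $V$ there are $\lambda\in\mathbb C$ and $\Phi\in H^2(I)$ with the following properties, where $\omega=\operatorname{Re}\lambda$ and $\tilde k=\tilde k(\omega)$:*
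$$H\Phi=\lambda\Phi\ \text{ on }\Omega,\quad\Phi=\Phi(a)e^{-i\tilde k(x-a)}\ \text{ on }[a',a],\quad\Phi'(b)=i\sqrt{\omega+B}\,\Phi(b),\quad(\Phi,\Phi)=1,$$
$$|\lambda-E|\le\sigma^{16},\quad|\dot\lambda|\le C\|\dot V\|,\quad|\Phi-\phi|+|\Phi'-\phi'|\le\sigma^9,\quad|\dot\Phi-\dot\phi|\le\sigma^9\|\dot V\|. \tag{16}$$

*Proof.* Let $\mathfrak q$ be the form of $H_N$. For $|\lambda-E|\le\sigma$ put
$$\mathfrak b(u,v)=-i\tilde k\,u(a)\bar v(a)-i\sqrt{\omega+B}\,u(b)\bar v(b).$$
Then $\operatorname{Re}\mathfrak b(u,u)\ge0$. By (9) and the Lax–Milgram theorem, there is a unique $\varphi\in H^1(\Omega)\cap\phi^\perp$ with
$$(\mathfrak q-\lambda+\mathfrak b)(\varphi,v)=-\mathfrak b(\phi,v)\qquad\text{for all }v\in H^1(\Omega)\cap\phi^\perp .$$
By (10), $\|\varphi\|_{H^1}\le C\sigma^{10}$. The function $\phi+\varphi$ solves the required boundary problem on $\Omega$ exactly when
$$\lambda=E+\mathfrak b(\phi+\varphi,\phi).$$
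The last term is $O(\sigma^{20})$. Differentiating it, or $\varphi$, in $\lambda$ costs at most a factor $C\sigma^{-1/2}$. Differentiating along a path costs at most $C\sigma^{-1/2}\|\dot V\|$. The contraction principle therefore gives $\lambda$, with $C^1$ dependence on $V$.

Extend $\phi+\varphi$ to $I$ and normalize it. The bounds follow, using the equation for the bound on $\Phi'$. ∎

Define
$$\gamma=|\Phi(a')|^2+|\Phi(b)|^2,\qquad v=(H-\lambda)\Phi=(\tilde k^2-\lambda)\Phi\,\mathbf 1_{(a',a)} .$$
Lemma 1 gives $|\Phi(a)|^2=\gamma_e(1+\tilde O(\sigma^{1/2}))$ and $|\Phi(b)|^2=\gamma_c(1+\tilde O(\sigma^{1/2}))$. The value at $a'$ depends on the position of the level:

* if $\omega\ge0$, then $|\Phi(a')|=|\Phi(a)|$;
* if $\omega\ge-2\sigma$, then $|\Phi(a')|\asymp|\Phi(a)|$;
* if $E\le-\varepsilon/2$, then $|\Phi(a')|^2\le e^{-\varepsilon^{-3/2}}\le\gamma_c$.

Green's formula gives
$$-\operatorname{Im}\lambda\,\|\Phi\|_{L^2(\Omega)}^2=\operatorname{Re}\tilde k\,|\Phi(a)|^2+\sqrt{\omega+B}\,|\Phi(b)|^2\ge0 .$$
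Consequently
$$T_h^{-1}\le\gamma\le\sigma^{16},\qquad c\Gamma\le\gamma\le C(\gamma_c+\gamma_e\mathbf 1_{E>-\varepsilon/2}),\qquad|v|\le C\sigma\gamma^{1/2}, \tag{17}$$
$$-2\operatorname{Im}\lambda=\Gamma+\tilde O(\sigma^{1/2}\gamma),\qquad2\sqrt{\omega_+}\,|\Phi(a')|^2=\Gamma_e+\tilde O(\sigma^{1/2}\gamma). \tag{18}$$
Put $L(u)=(u,v)-(\Phi u'-\Phi'u)\big|_{a'}^b$. Then
$$(Hu,\Phi)=\lambda(u,\Phi)+L(u),\qquad L(u)\preceq\gamma^{1/2}\|u\|_{\mathcal D(I)},\qquad L(\Phi)=(\Phi,v)\preceq\sigma\gamma. \tag{19}$$

**Lemma 6.** *For $0\le k\le k_F$ there are unique $m_k\in H^2(I)$ and $\beta_k\in\mathbb C$ with*
$$(H-k^2)m_k=\beta_k\Phi,\qquad(m_k,\Phi)=0,$$
$$(m_k'+ikm_k)(a')=2ike^{ik(a'-a)},\qquad m_k'(b)=i\sqrt{k^2+B}\,m_k(b).$$
*We have $\beta_k=L(m_k)$. Moreover, on $I$,*
$$[m-m^0]+[\partial_x(m-m^0)]\le\sigma^8,\qquad[\dot m-\dot m^0]+[\dot\beta]\le\sigma^8\|\dot V\|,\qquad[\beta]\preceq\gamma^{1/2}. \tag{20}$$

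*Proof.* The operator
$$(u,\beta)\mapsto\big(\mathcal A_{k^2}u-(\beta\Phi,0,0),\ (u,\Phi)\big)$$
from $H^2(I)\times\mathbb C$ to $L^2(I)\times\mathbb C^3$ has index zero. Pairing the differential equation with $\Phi$ and using (19) gives $\beta\preceq\sigma^8\|u\|_{\mathcal D}+\|\text{data}\|$. By (15) and (16), the operator is therefore invertible, with inverse $\tilde O(1)$.

The pair $(m_k-m_k^0,\beta_k)/k$ has source $wm_k^0/k$, zero boundary data, and constraint $-(m_k^0/k,\Phi)$. On $(a',a)$, explicit integration from $a$ gives $[m^0]+[\partial_xm^0]\preceq1$ and $[\dot m^0]\preceq\|\dot V\|$. By (10) and (16), the data and their first two $k$-derivatives are $\tilde O(\sigma^9)$. Their path derivatives are $\tilde O(\sigma^9\|\dot V\|)$. Differentiating the system proves the first two bounds in (20).

Finally, (19) gives $\beta_k=L(m_k)$, and hence the third bound. ∎

## 5. Time-dependent tools

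In §§5–6 the problem is linear. We fix a continuous, piecewise $C^1$ path of admissible potentials that is constant outside a compact time interval. All estimates are independent of that interval.

Call an interval $J$ *short* if $\int_J\gamma\,dt\le1$, and put
$$\|f\|_X=\sup_{J\text{ short}}\|f\|_{L^2(J)} .$$
We write $X\mathcal D$ and $X\mathcal F$ for the vector-valued versions. Note that $\|\gamma^{1/2}\|_X\le1$. By (17), intervals of length $T_1=\sigma^{-16}$ are short, and short intervals have length at most $T_h$. We assume
$$\eta:=\|\dot V\|_{XL^\infty}\le T^{-2}. \tag{21}$$

**Lemma 7.** *If $\mathsf K\ge0$ and $\mathsf K(t)\le A|t|^{-3/2}$ for $|t|\ge T_1$, then*
$$\|\mathsf K*|f|\|_X\le(3\|\mathsf K\|_1+A\sigma^7)\|f\|_X .$$

*Proof.* Let $J$ be short. Its $T_1$-neighbourhood is a union of three short intervals, and Young's inequality handles their contribution.

Divide the rest of the line into intervals of length $T_1$. On each of them $\int|f|\le T_1^{1/2}\|f\|_X$. At $t\in J$, their total contribution is at most
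$$CAT_1^{-1/2}\big(T_1+\operatorname{dist}(t,\partial J)\big)^{-1/2}\|f\|_X .$$
The $L^2(J)$ norm of this function is at most $CA\sigma^8(\log T_h)^{1/2}\|f\|_X$. ∎

Define
$$\Lambda_Bf(t)=-\frac{e^{-i\pi/4}}{2\sqrt\pi}\int_{-\infty}^t\frac{f(t)-e^{i\int_s^tB}f(s)}{(t-s)^{3/2}}\,ds,\qquad\Lambda=\Lambda_0 . \tag{22}$$
Then $\Lambda=-e^{-i\pi/4}\partial_t^{1/2}$ multiplies $e^{-i\xi t}$ by $i\sqrt\xi$, and $\Lambda_B=e^{i\int_0^tB}\Lambda e^{-i\int_0^tB}$. On $I'=(a_1,b)$ put
$$\mathcal Lu=\big((H-i\partial_t)u,\ -(u'+\Lambda u)(a_1),\ (u'-\Lambda_Bu)(b)\big).$$

**Proposition 8.** *Let $I'$ be $\Omega$ or $I$. Let $u$ be locally in $L^2_tH^2\cap H^1_tL^2$, with $u,u'$ bounded and $u$ uniformly $3/4$-Hölder in $t$. Then*
$$\|u\|_{X\mathcal D}\le Ch^{-2/3}\big(\|\mathcal Lu\|_{X\mathcal F}+\|(u,\phi)\|_X\big).$$

*Proof.* Take a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi^2=1$, and put $\psi_\tau(t)=T^{-1/2}\psi((t-\tau)/T)$. Let $\mathcal L_\tau$ be $\mathcal L$ with $V$ frozen at time $\tau$. By (15) and Plancherel,
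$$\|\psi_\tau u\|_{L^2\mathcal D}\le Ch^{-2/3}\big(\|\mathcal L_\tau\psi_\tau u\|_{L^2\mathcal F}+\|\psi_\tau(u,\phi(\tau))\|_{L^2}\big).$$
Let $J$ be short, and take the $L^2$ norm in $\tau$ over the $T$-neighbourhood of $J$. The left side then dominates $\|u\|_{L^2(J;\mathcal D)}$. All the cutoffs are supported in the $2T$-neighbourhood $J'$ of $J$.

By (21), $V$ oscillates by at most $1/T$ on intervals of length $4T$. In the interior term and in the constraint, we may therefore unfreeze $V$ and commute with $\psi_\tau$ at a cost $\tilde O(T^{-1})\|u\|_{X\mathcal D}$.

At $b$, the operator $\Lambda_{B(\tau)}\psi_\tau-\psi_\tau\Lambda_B$ has, up to a constant, the kernel
$$(t-s)_+^{-3/2}\big(e^{iB(\tau)(t-s)}\psi_\tau(s)-\psi_\tau(t)e^{i\int_s^tB}\big).$$
This vanishes unless $s$ or $t$ lies in $J'$. Its $L^2(d\tau)$ norm is at most $C\mathsf K(t-s)$, where
$$\mathsf K(t)=t_+^{-3/2}\min(1,t/T),\qquad\|\mathsf K\|_1=4T^{-1/2}.$$
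Use Minkowski's inequality, then Young's inequality for $s\in J'$ and Lemma 7 for $t\in J'$. The cost is $\tilde O(T^{-1/2})\|u\|_{X\mathcal D}$. The left endpoint is treated in the same way, with $B=0$.

Take the supremum over $J$ and absorb the errors. This is allowed because $\|u\|_{X\mathcal D}<\infty$. ∎

**Lemma 9.** *Let $f$ and the real function $\xi$ be bounded and Lipschitz in $t$, with $|\xi|\ge\varkappa>0$ on $\operatorname{supp}f$. Then*
$$|(\Lambda-i\sqrt\xi)f|\le C\,\mathsf K_\varkappa*\big(|i\dot f-\xi f|+\varkappa^{-1}|\dot\xi f|\big),\qquad\mathsf K_\varkappa(t)=\min(t^{-1/2},\varkappa^{-1}t^{-3/2})\mathbf 1_{t>0}.$$
*Convolution with $\mathsf K_\varkappa$ has norm at most $C\varkappa^{-1/2}$ on $L^2$, and also on $X$ if $\sigma^2\le\varkappa\le C$.*

*Proof.* Put $p=-i\xi$. We use the formulas
$$\partial_t^{1/2}f=\frac1\pi\int_0^\infty\big(f-y(\partial_t+y)^{-1}f\big)\frac{dy}{\sqrt y},\qquad\sqrt p=\frac1\pi\int_0^\infty\frac p{p+y}\,\frac{dy}{\sqrt y},$$
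$$(\partial_t+y)^{-1}f=\frac f{p+y}-(\partial_t+y)^{-1}\Big(\frac{\dot f-pf}{p+y}-\frac{\dot pf}{(p+y)^2}\Big).$$
On $\operatorname{supp}f$ we have $|p+y|\ge(\varkappa+y)/2$. Also
$$\int_0^\infty\frac{\sqrt y\,e^{-yt}}{\varkappa+y}\,dy\le C\mathsf K_\varkappa(t).$$
This gives the pointwise bound. The rest follows from $\|\mathsf K_\varkappa\|_1=4\varkappa^{-1/2}$ and Lemma 7. ∎

For a family $s(t)=(s_k(t))$, write $\hat s(t)=(e^{-ik^2t}s_k(t))\in\mathfrak h$.

**Lemma 10.** *For $0<\varkappa\le k_F$ and $\zeta\in\mathfrak h$,*
$$|\langle\hat s_1(t_1),\hat s_2(t_2)\rangle|\le C[s_1(t_1)]\,[s_2(t_2)]\,(1+|t_1-t_2|)^{-3/2}, \tag{23}$$
$$\Big|\mathbf 1_{k\le\varkappa}\int\hat s\,dt\Big|\le C\varkappa^{1/2}\|[s]\|_{L^2},\qquad\|\langle\zeta,\hat s\rangle\|_{L^2}\le C|\zeta|\sup_t[s]. \tag{24}$$

*Proof.* The product in (23) has the form $\int_0^{k_F}k^2g(k^2)A(k)e^{ik^2\tau}dk$ with $A\in C^2$ and $\tau=t_1-t_2$. One integration by parts gains $|\tau|^{-1}$ and produces no boundary terms. The new amplitude $(kg(k^2)A)'$ has bounded variation, so van der Corput's lemma gains a further $|\tau|^{-1/2}$.

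For (24), write $s_k/k=\tilde s(t,0)+\int_0^k\partial_p\tilde s(t,p)\,dp$. Apply Plancherel in the variable $k^2$ for each fixed $p$, and then Minkowski's inequality. This gives the first bound. The second follows by duality. ∎

## 6. The linear evolution

Let $\Psi$ solve $i\partial_t\Psi=H(t)\Psi$ and be given by the scattering states in the distant past. The standard theory for potentials that are $C^1$ in time bounds $u_\zeta$ in $L^\infty_tH^2\cap W_t^{1,\infty}L^2$ by a multiple of $|\zeta|$. Hence $\Psi$ and $\Psi'$ are bounded, and $\Psi$ is uniformly $3/4$-Hölder in $t$. These bounds depend on the path and are used only qualitatively.

The transparent boundary conditions are
$$\Psi'+\Lambda\Psi=2ike^{ik(x-a)-ik^2t}\quad(x\le a),\qquad\Psi'=\Lambda_B\Psi\quad(x=b). \tag{25}$$
They are explicit for the stationary solution. The difference from that solution, after a gauge transformation in the collector, is a free $L^2$ wave on each half-line and vanishes in the past. For such waves the homogeneous conditions follow by Laplace transformation; see [AABES].

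On $I$ we decompose
$$\Psi=\mu+z\Phi+r,\qquad\mu=\hat m,\qquad z=(\Psi,\Phi).$$
Then $(r,\Phi)=0$, and (11) gives $|z|^2\le\|g\|_\infty(1+o(1))$. By (19) and Lemma 6,
$$i\dot z=\lambda z+\hat\beta+\mathsf e,\qquad\mathsf e=zL(\Phi)+L(r)+i(\Psi,\dot\Phi), \tag{26}$$
$$(H-i\partial_t)r=ie^{-ik^2t}\dot m+\mathsf e\,\Phi+iz\dot\Phi-zv. \tag{27}$$

**Proposition 11.** *We have*
$$\|r\|_{X\mathcal D(I)}+\sup_t\|r\|_{L^2(I)}\preceq\eta+\sigma^{1/2},\qquad\|r\|_{X\mathcal D(\Omega)}\le Ch^{-2/3}\eta+\tilde O(\sigma^{1/2}).$$

*Proof.* Put $\mathcal R=\|r\|_{X\mathcal D(I)}<\infty$. By (11), (16), (19) and (20),
$$\|\mathsf e\|_X\le C\eta+\sigma^7(1+\mathcal R),\qquad\|i\dot z-\omega z\|_X\preceq1+\mathcal R .$$

*Interior terms.* On $I$, the weighted $X$-norm of (27) is $\tilde O(\eta+\sigma+\sigma\mathcal R)$. On $\Omega$ it is at most $C\eta+\tilde O(\sigma+\sigma\mathcal R)$, because of the exponential localization in (10).

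*Boundary terms.* By (25), for $x\in\{a',a\}$,
$$-(r'+\Lambda r)=(\Lambda-ik)\mu+(\Lambda-i\tilde k)(z\Phi)+O(\sigma\gamma^{1/2}).$$
The last term occurs only at $a$. It comes from integrating the source $\beta_k\Phi$ over $(a',a)$. At $b$,
$$r'-\Lambda_Br=(\Lambda_B-i\sqrt{k^2+B})\mu+(\Lambda_B-i\sqrt{\omega+B})(z\Phi).$$
After the gauge transformation, the frequencies at $b$ are bounded below. Lemma 9 therefore bounds this datum in $X$ by $C\eta+\tilde O(\sigma+\sigma\mathcal R)$.

Consider $f=\mu_k(\cdot,a)$. It satisfies $|f|\le Ck$ and $|i\dot f-k^2f|\le Ck\|\dot V\|$. For $k\ge\sigma$, Lemma 9 with $\varkappa=k^2$ gives $\|(\Lambda-ik)f\|_X\le C\eta$.

For $k<\sigma$, fix a short interval $J=[t_0,t_1]$. Let $f^\flat$ be obtained from $f$ by freezing $m_k$ before time $t_0-1$. The $L^2$ bound in Lemma 9 gives $\|(\Lambda-ik)f^\flat\|_{L^2(J)}\le C\eta$. On $J$, formula (22) gives
$$|\Lambda(f-f^\flat)|\le C\sigma(t-t_0+1)^{-1/2},$$
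which has $L^2(J)$ norm $\tilde O(\sigma)$. Integrating in $k$, we obtain
$$\|(\Lambda-ik)\mu(a)\|_X\le C\eta+\tilde O(\sigma).$$
At $a'$ the same argument gives $\tilde O(\eta+\sigma)$.

Now let $f=z\Phi(x)$ with $x\in\{a',a\}$. Put $f_1=\chi(\omega/\sigma)f$ and $f_2=f-f_1$. Then
$$(\Lambda-i\tilde k)f=\Lambda f_1+(\Lambda-i\sqrt\omega)f_2,\qquad\|i\dot f_j-\omega f_j\|_X\preceq\sigma^8(1+\mathcal R).$$
Lemma 9 with $\varkappa=\sigma$ bounds the $f_2$ term by $\tilde O(\sigma^7)(1+\mathcal R)$. On the support of $f_1$ we have $|\omega|\le2\sigma$, so $|f_1|\le C\gamma^{1/2}$. Split (22) at $t-s=1/\sigma$ and use Lemma 7. This gives
$$\|\Lambda f_1\|_X\le C\sigma^{1/2}\|f_1\|_X+C\sigma^{-1/2}\|\dot f_1\|_X\preceq\sigma^{1/2}+\sigma\mathcal R .$$

*Conclusion.* We also have $\|(r,\phi)\|_X=\|(r,\phi-\Phi)\|_X\preceq\sigma^9\mathcal R$. Proposition 8 on $I$ now gives $\mathcal R\preceq\eta+\sigma^{1/2}+\sigma\mathcal R$, and the last term is absorbed. Proposition 8 on $\Omega$ then gives the second estimate.

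Finally,
$$\Big|\frac d{dt}\|r\|_{L^2(I)}^2\Big|\preceq\|r\|_{\mathcal D(I)}^2+\|(H-i\partial_t)r\|_{L^2(I)}^2 .$$
Integration over unit time intervals gives the bound on $\sup_t\|r\|_{L^2(I)}$. ∎

Since $(\Phi,\dot\Phi)=0$, we can write $\mathsf e=\hat s_0+\mathsf e_1$, where
$$s_0=i(m,\dot\Phi),\qquad\mathsf e_1=zL(\Phi)+L(r)+i(r,\dot\Phi).$$
For short $J$, Proposition 11 and the Cauchy–Schwarz inequality give
$$[s_0]\preceq\|\dot V\|,\qquad\|\mathsf e_1\|_{L^1(J)}\preceq\eta+\sigma^{1/2}. \tag{28}$$
Put $P(t,s)=e^{-i\int_s^t\lambda}$, so that $|P|\le1$ for $s\le t$. Duhamel's formula reads
$$z(t)=P(t,t_0)z(t_0)-i\int_{t_0}^tP(t,s)(\hat\beta+\hat s_0+\mathsf e_1)(s)\,ds. \tag{29}$$

**Proposition 12 (the current).** *Let $j=2\operatorname{Im}\langle\Psi,\Psi'\rangle$, and let $\bar j$ be its mean over $\Omega$. Then*
$$\|j-\bar j\|_{XL^1(\Omega)}\le Ch^{-2/3}\eta+\tilde O(\sigma^{1/2}).$$

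*Proof.* We first show that
$$\|\langle z,\hat s\rangle\|_X\preceq\sup_t[s] \tag{30}$$
for every family $s$. On a short interval, insert (29). The terms containing $z(t_0)$ and $\mathsf e_1$ are controlled by the second bound in (24), Minkowski's inequality and (28). The terms containing $\hat\beta$ and $\hat s_0$ are controlled by (23) and Young's inequality, since $\|[\beta]+[s_0]\|_X\preceq1$. This proves (30).

For every $j_0$ independent of $x$ we have $\|j-\bar j\|_{L^1}\le2\|j-j_0\|_{L^1}$. Expand $j$ using $\Psi=\mu+z\Phi+r$. On $\Omega$, (10), (16) and (20) give
$$(|\Phi|+|\Phi'|)([m]+[m'])\le C\sigma^8 .$$
There are four kinds of terms.

* The $x$-derivative of $\operatorname{Im}\langle\mu,\mu'\rangle$ is $-\operatorname{Im}\langle\mu,\hat\beta\Phi\rangle=\tilde O(\sigma^8\gamma^{1/2})$. So this term is independent of $x$ up to $\tilde O(\sigma^8)$ in $XL^1$.
* The function $\operatorname{Im}\bar\Phi\Phi'$ is $O(\gamma)$ at $b$, and its derivative is $-\operatorname{Im}\lambda\,|\Phi|^2$. So it is $O(\gamma)$ on $\Omega$, and $\|\gamma\|_X\le\sigma^8$.
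* The cross terms $\langle z,\bar\Phi\mu'\rangle$ and $\langle z,\bar\Phi'\mu\rangle$ are $\tilde O(\sigma^8)$ in $X$ for each $x$, by (30).
* The terms containing $r$ have $L^1(\Omega)$ norm at most $C\|r\|_{\mathcal D(\Omega)}$. For the linear terms, use $|\mu|+|\mu'|+|\Phi|+|\Phi'|\le Cd^{-3}$. For the quadratic term, use $\|r\|_{L^2}\le h^2$.

Proposition 11 completes the proof. ∎

**Proposition 13 (the rate equation).** *Let $N=|z|^2$, and evaluate $E,\Gamma_e,\Gamma$ at $V(t)$. For every short interval $J=[t_0,t_1]$,*
$$N(t_1)-N(t_0)=\int_J\big(\Gamma_eg(E)-\Gamma N\big)\,dt+\tilde O(T^{-1/2}).$$

*Proof.* By (24), (28) and (29),
$$z(t_1)=P(t_1,t_0)z(t_0)+\zeta+\tilde O(T^{-2}),\qquad\zeta=-i\int_JP(t_1,s)\hat\beta(s)\,ds,\qquad|\zeta|\preceq1. \tag{31}$$

*Step 1: $\langle\zeta,z(t_0)\rangle=\tilde O(\sigma^{1/2})$.* Put $\zeta_1=(1-\chi(k/\sigma))\zeta$. By (24), $|\zeta-\zeta_1|\preceq\sigma^{1/2}$. We use Cook's method to show that the wave $u_{\zeta_1}$ has not reached $I$ at time $t_0$.

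Let $u_0(t,x)=\langle\zeta_1,e^{ik(x-a)-ik^2t}\rangle$. Let $\vartheta$ be a smooth cutoff equal to $1$ for $x\le a'-1$ and to $0$ for $x\ge a'$. Then $\|u_{\zeta_1}-\vartheta u_0\|_2\to0$ as $t\to-\infty$.

Insert the definition of $\zeta$ and integrate by parts twice in the variable $k^2$, as (H2) permits. For $t\le t_0$ and $x\in[a'-1,a']$ we get
$$|u_0|+|u_0'|\preceq\sigma^{-4}\int_J\gamma(s)^{1/2}(1+s-t)^{-2}\,ds .$$
The integral of the right side over $t\le t_0$ is at most $\sigma^4\log(1+T_h)$. Since $(i\partial_t-H)\vartheta u_0=[\partial_x^2,\vartheta]u_0$, unitarity gives $\|(u_{\zeta_1}-\vartheta u_0)(t_0)\|_2\preceq\sigma^4$. As $\vartheta=0$ on $I$,
$$\langle\zeta_1,z(t_0)\rangle=(u_{\zeta_1}(t_0),\Phi)\preceq\sigma^4 .$$

*Step 2: computation of $|\zeta|^2$.* We have
$$|\zeta|^2=\iint_{J\times J}\overline{P(t_1,s')}P(t_1,s)\,\langle\hat\beta(s'),\hat\beta(s)\rangle\,ds'\,ds .$$
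We make four successive changes. Their costs follow from (20), (21), (23) and $\int_J\gamma\le1$.

1. Restricting to $|s-s'|\le T$ costs $\tilde O(T^{-1/2})$.
2. Replacing $\beta_k(s')$ by $\beta_k(s)$ costs $\tilde O(T\eta)$.
3. Replacing $\overline{P(t_1,s')}P(t_1,s)$ by $|P(t_1,s)|^2e^{i\omega(s)(s-s')}$ costs $\tilde O(T^{3/2}\eta+T\sigma^{16})$.
4. Extending the $s'$-integral to $\mathbb R$ costs $\tilde O(T^{-1/2}+T\sigma^{16})$.

Fourier inversion, justified by (23), now gives
$$|\zeta|^2=\int_J|P(t_1,s)|^2\,g(\omega)\frac{|\beta_{\sqrt\omega}|^2}{2\sqrt\omega}\,\mathbf 1_{0<\omega<E_F}\,ds+\tilde O(T^{-1/2}).$$
At $k=\sqrt\omega$, the functions $m_k$ and $\Phi$ satisfy the same condition at $b$. Hence
$$\beta_k=(m_k,v)+\Phi(a')(m_k'+i\tilde km_k)(a')=2ike^{ik(a'-a)}\Phi(a')+\tilde O(k\sigma^{1/2}\gamma^{1/2}).$$
By (18), $|\beta_k|^2/(2k)=\Gamma_e+\tilde O(\sigma^{1/2}\gamma)$.

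*Step 3.* Combining these steps with (18) and (31) gives
$$N(t_1)=e^{-\int_J\Gamma}N(t_0)+\int_Je^{-\int_s^{t_1}\Gamma}\,\Gamma_eg(E)\,ds+\tilde O(T^{-1/2}).$$
The same formula holds with $t_1$ replaced by any point of $J$. So on $J$, the function $N$ is within $\tilde O(T^{-1/2})$ of a solution of $\dot y=\Gamma_eg(E)-\Gamma y$. Since $\int_J\Gamma\le C$, the proposition follows. ∎

We now smooth $N$. Put
$$Z(t)=N(t)-\int_0^t\big(\Gamma_eg(E)-\Gamma N\big)\,ds .$$
Let $\bar Z(t)=\int_{t^-}^tZ\gamma\,ds$, where $t^-$ is defined by $\int_{t^-}^t\gamma=1$. Define
$$\nu=N-Z+\bar Z+T^{-1/3}.$$
This function is $C^1$ and depends only on the past of the path. We have $\frac d{dt}\bar Z=\gamma(t)(Z(t)-Z(t^-))$. So Proposition 13 gives
$$0\le\nu-N\le2T^{-1/3},\qquad\dot\nu=\Gamma_eg(E)-\Gamma\nu+O(T^{-1/3}\gamma). \tag{32}$$
By Proposition 11, (10), (16) and (20), we also have
$$\|\Psi-e^{-ik^2t}m^0-z\phi\|_{L^2(\Omega)}+\|\rho-\nu\phi^2-\rho^0\|_{L^1(\Omega)}\le CT^{-1/3}. \tag{33}$$
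In (32) and (33), all coefficients are evaluated at $V(t)$.

## 7. The nonlinear problem

### Proof of Theorem A

**Local existence.** Lemma 3 provides steady states. Let $\Psi_0(t)$ be any one of them. Take a smooth $\vartheta_1$ equal to $0$ for $x\le b$ and to $1$ for $x\ge b+1$. Write
$$\Psi=e^{i\vartheta_1(x)\int_0^t(B-B(0))}\Psi_0+u .$$
Then
$$i\dot u=H(0)u+(V(t)-V(0))u+F,$$
where $F$ is compactly supported and belongs to $H^1$. The difference $V(t)-V(0)$ lies in $W^{1,\infty}(\mathbb R)$. Both it and $F$ are locally Lipschitz functions of $u\in H^1(\mathbb R;\mathfrak h)$. The contraction principle gives a unique local solution. It continues as long as $U$ stays bounded in $W^{1,\infty}$.

The continuity equation $\dot\rho+j'=0$ and the boundary conditions for $U$ give
$$\partial_x\dot U=qh(j-\bar j),\qquad\|\dot U\|_\infty\le qh\|j-\bar j\|_{L^1(\Omega)}. \tag{34}$$
In particular $V$ is $C^1$ in $L^\infty$, and so $u\in C_tH^2\cap C^1_tL^2$.

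**The bootstrap.** Consider the times $t_*\ge0$ with the following properties: the solution exists up to $t_*$, the potential is admissible up to $t_*$, and the stopped path $V(\min(t,t_*))$ satisfies (21). By Lemma 3, $t_*=0$ is such a time. The number $\eta$ for the stopped path is continuous and nondecreasing in $t_*$. By the continuation criterion, these times form a closed interval.

Fix such a $t_*$ and apply §6 to the stopped path. Short intervals have length at most $T_h$, so (4) gives $\|\dot B\|_X\le T^{-3}$. By (34) and Proposition 12,
$$\eta\le T^{-3}+Ch^{1/3}\eta+\tilde O(\sigma^{1/2}).$$
Hence $\eta\le T^{-2}/2$.

Next we improve admissibility. By (33), (P) and the bound $\nu\le\|g\|_\infty+1$, the first two inequalities in (8) hold strictly. Also (33) gives $U(t,0)=Q\nu+O(h)$. So Lemma 3 gives $Q\nu<U_*+\delta$ for $t\le0$.

Suppose that $Q\nu=U_*+\delta$ at some time. Then (9) gives $E\ge E_F+\delta/2$. Thus $g(E)=0$ and $\Gamma\ge c\gamma$, and (32) gives $\dot\nu<0$. Therefore $Q\nu<U_*+\delta$ up to time $t_*$. This makes the third inequality in (8) strict, and it shows that $\nu\in[0,n_*]$.

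All the inequalities have improved, so the interval of such times is $[0,\infty)$. The solution is global, and (32) and (33) hold for all $t$.

**Closing the equation.** By (33), $U=\mathcal P(\nu\phi^2+\rho^0)+O(T^{-1/3})$. Lemma 2 then gives
$$\|V(t)-\mathcal V(\nu,B)\|_\infty\le CT^{-1/3}.$$
Together with (10), (32) and (33), this proves (5) and (6).

Now replace $V(t)$ by $\mathcal V(\nu,B)$ in (32). This changes $\sqrt E$ by $O(T^{-1/6})$. By Lemma 1, it changes $\gamma_e$ and $\gamma_c$ by factors $1+\tilde O(T^{-1/6})$. Using (17), we obtain
$$\dot\nu-\Gamma_eg(E)+\Gamma\nu\preceq T^{-1/6}\big(\gamma_c+\gamma_e\mathbf 1_{E\ge-\varepsilon}\big),$$
with all coefficients evaluated at $\mathcal V(\nu,B)$. We have $\gamma_c\le C\Gamma$, and $\gamma_e\le\varepsilon^{-1/2}\Gamma$ when $E>\varepsilon$. Since $K_1$ is large, (7) follows. ∎

### Proof of Theorem B

We have $\|\dot B\|_{L^2(t,t+T_h)}\le CT_h^{-1/2}$, so Theorem A applies with $\varepsilon=h$. Put $\bar E=e_0-\theta\mathsf B+Q\nu$, so that $E=\bar E+O(h)$.

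The assumption $S_e<S_c$ gives $\Gamma_e/\Gamma\to1$ uniformly for $E$ in compact subsets of $(0,E_F]$. Hence, wherever $|\bar E|$ is bounded below, (7) reads
$$\frac{d\nu}{ds}=\Theta\Gamma\,\big(g(\bar E)\mathbf 1_{\bar E>0}-\nu+o(1)\big). \tag{35}$$
By Lemma 1, $\Theta\Gamma\to\infty$ uniformly.

(a) Since $g$ is nonincreasing and Lipschitz, $n^+$ is Lipschitz. For $B<B_2$ we have $e_0-\theta B+Qn^+(B)>0$. Indeed, otherwise $n^+(B)=g(0)$, and this expression would equal $\theta(B_2-B)>0$.

Put $y=\nu-n^+(\mathsf B)$. Wherever $\bar E\ge c$, (35) and the monotonicity of $g$ give
$$\frac d{ds}|y|\le-\Theta\Gamma\,(|y|-o(1)). \tag{36}$$
On a fixed small interval ending at $s_0$ we have $\bar E\ge\theta(B_1-\mathsf B)\ge c$, because $\nu\ge0$. Hence $y(s_0)=o(1)$. On $\mathsf J$ we have $\bar E\ge c$ as long as $|y|$ is smaller than a fixed constant. So (36) keeps $y=o(1)$ on all of $\mathsf J$.

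(b) By (11) and (32), $\nu\le g(0)+o(1)$. On a fixed small interval ending at $s_0$ we therefore have $\bar E\le\theta(B_2-\mathsf B)+o(1)\le-c$. Then (35) gives $\nu=o(1)$ at $s_0$. On $\mathsf J$ we have $\bar E\le-c$ as long as $\nu$ is smaller than a fixed constant. So (35) keeps $\nu=o(1)$ on all of $\mathsf J$.

In both cases (5) transfers the conclusion from $\nu$ to $n$. ∎
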